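\documentclass[10pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\def\zz{{\bf Z}}
\def\kk{{\bf k}}
\def\HH{{\bf H}}
\def\one{{\bf 1}}
\def\T{\mathcal{T}}
\def\M{\mathcal{M}}
\def\BN{\operatorname{BN}}
\def\Cone{\operatorname{Cone}}
\def\Hom{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Rasmussen invariants of cables and other satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove a cabling formula for the Rasmussen invariant $s$ of sufficiently twisted knots. For each $m$, all but finitely many positive torus knots and algebraic knots $K$ satisfy $s(K_{m,n})=m\,s(K)+(m-1)(n-1)$ for every $n$ prime to $m$, positive or negative, and a similar formula holds for every $m$-strand braid pattern. More generally, enough coherent twisting of any knot makes $s(K_{m,n})$ an affine function of $n$. We also treat patterns of winding number zero and arbitrary wrapping number. For these, a companion $K$ has no more effect on $s$ than a number of full twists proportional to the 4-genus of $K$. All results hold over every field.
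\end{abstract}

\section{Introduction}

Let $K_{m,n}$ be the $(m,n)$-cable of a knot $K$, where $m\geq 2$ is the winding number. More generally, for a braid $\beta\in B_m$ with exponent sum $e(\beta)$, let $K_\beta$ be the satellite of $K$ whose pattern is the closure of $\beta$. The Ozsv\'ath--Szab\'o invariant $\tau$ is completely understood on such knots, by work of Hedden~\cite{hed}, Van Cott~\cite{vc} and Hom~\cite{hom} for cables and of Eldridge~\cite{eld} for general braids.

Much less is known about the Rasmussen invariant $s$~\cite{ras}, and it is the subject of this paper. Our starting point is the following pair of results.

\begin{theorem}[\cite{hed,vc}]\label{old}
Fix $K$ and $m$, and let $n$ range over the integers prime to $m$.
\begin{enumerate}
\item For $\nu=\tau$ and for $\nu=s/2$, the function $\nu(K_{m,n})-\frac{m-1}{2}n$ is nonincreasing, and its total drop is at most $m-1$.
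\item If $\tau(K)=g(K)>0$, then $\tau(K_{m,n})=m\tau(K)+\frac{(m-1)(n-1)}{2}$ for all $n$.
\end{enumerate}
\end{theorem}

Part (1) is proved by band moves. Part (2) depends on knot Floer homology, and it cannot simply be transferred to $s$, since $s\neq 2\tau$ in general~\cite{ho}. Lewark and Zibrowius~\cite{lz} obtained formulas for $s$ for patterns of wrapping number two, using a classification of the Khovanov complexes of four-ended tangles. No such classification is available for more strands. If $K$ is a positive braid knot and $n>0$, then $K_{m,n}$ is strongly quasipositive, which determines $s$. But for $m\geq 3$ and $n\ll 0$, we know of no earlier formula for $s(K_{m,n})$, even for torus knots $K$.

Our first result says that the function in Theorem~\ref{old}(1) is constant once the companion has been twisted enough. Throughout, $s$ is defined over an arbitrary field $\kk$, on which our constants may depend, and it is extended to oriented links as in~\cite{bw}.

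\begin{theorem}\label{main}
Let $K$ be any knot, and let $D$ be a disk meeting $K$ transversely in $w\geq 2$ points, all of the same sign. Let $K_N$ be the result of $N$ right-handed full twists along $D$. For each $m\geq 2$ there is an $N_0$ such that
$$s\big((K_N)_\beta\big)=s\big((K_N)_{m,1}\big)+e(\beta)-(m-1)$$
for all $N\geq N_0$ and all $\beta\in B_m$.
\end{theorem}

The main point is that $N_0$ does not depend on $\beta$. A fixed amount of positive twisting in the companion controls arbitrarily much negative twisting in the pattern. For positive braids we obtain a closed formula.

\begin{corollary}\label{positive}
For each $m\geq 2$ there is an $N$ with the following property. If a knot $K$ is the closure of a positive braid word in which some generator occurs more than $2N$ times, then
$$s(K_\beta)=m\,s(K)+e(\beta)-(m-1)\qquad\mbox{for all }\beta\in B_m .$$
In particular, all but finitely many positive torus knots and algebraic knots satisfy
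$$s(K_{m,n})=m\,s(K)+(m-1)(n-1)=2\tau(K_{m,n})$$
for every $n$ prime to $m$.
\end{corollary}

Taking mirror images gives $s(K_{m,n})=m\,s(K)+(m-1)(n+1)$ for the corresponding negative knots. Next, $J_{p,q+pN}$ is obtained from $J_{p,q}$ by twisting along a meridian disk of $J$. So Theorem~\ref{main} also has the following consequence.

\begin{corollary}
Let $J$ be any knot and let $p,m\geq 2$. For all large $q$ prime to $p$, the number $s\big((J_{p,q})_{m,n}\big)-(m-1)n$ is independent of $n$.
\end{corollary}

The same method applies to patterns of winding number zero, and there it needs no hypothesis on the companion. Write $P_t$ for the result of adding $t$ right-handed full twists to a pattern $P$, write $U$ for the unknot, and write $g_4$ for the smooth 4-genus.

\begin{theorem}\label{zero}
For each $n\geq 1$ there is a constant $C$ with the following property. Let $P$ be a pattern of winding number zero and wrapping number at most $2n$. If two knots $K$ and $J$ are joined by a cobordism of genus $g$, then $s(P_{t+Cg}(K))\leq s(P_t(J))$ for all $t$. In particular, for every knot $K$,
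$$s\big(P_{t+Cg_4(K)}(U)\big)\ \leq\ s\big(P_t(K)\big)\ \leq\ s\big(P_{t-Cg_4(K)}(U)\big).$$
\end{theorem}

The function $s(P_t(U))$ is constant for $t\gg 0$ and for $t\ll 0$~\cite[Proposition 3.1]{ren}. Calling these two values $s_+$ and $s_-$, we obtain a satellite formula in a range governed by the 4-genus.

\begin{corollary}
Let $P$ be a pattern of winding number zero. There are constants $C$ and $t_0$ such that $s(P_t(K))=s_\pm$ for all knots $K$ and all $t$ with $\pm t\geq C\,g_4(K)+t_0$.
\end{corollary}

For Whitehead doubles, Livingston and Naik~\cite{ln} found such a range in terms of Thurston--Bennequin numbers. For general patterns, the twist inequality of~\cite{mmsw} gives one in terms of the unknotting number. Neither quantity is controlled by $g_4$. For wrapping number two over the field with two elements, Lewark and Zibrowius~\cite{lz} proved the exact formula $s(P(K))=s(P_{-\vartheta(K)}(U))$ for a concordance homomorphism $\vartheta$.

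We stress what is not proved here. We do not give a formula for $s(K_{m,n})$ for every $K$. The constants $N_0$, $N$ and $C$ come from a finiteness argument and are not computed, and we do not know whether they can be chosen independently of the number of strands.

The proofs use a family of chain maps from the identity braid to the full twist. These are analogues of the eigenmaps of Elias and Hogancamp~\cite{eh}, and we construct them from Ren's work on torus links~\cite{ren}. The idea of treating such maps as homogeneous coordinates on a projective space comes from Gorsky, Negu\c{t} and Rasmussen~\cite{gnr}. Related polynomial actions and Koszul complexes appear in~\cite{hog}.

Section~\ref{twists} sets up these maps and the modules they define. Theorem~\ref{main} is proved in Section~\ref{proofmain}, and Corollary~\ref{positive} in Section~\ref{proofpos}. Section~\ref{further} turns to winding number zero and proves Theorem~\ref{zero}.

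\section{Full twists}\label{twists}

\subsection*{Background}
Let $\BN(L)$ be the link homology defined by the Frobenius algebra $\kk[H,X]/(X^2-HX)$ over $\kk[H]$~\cite{bn,kh}. It has a homological grading $h$ and a quantum grading $q$, and $H$ has degree $(h,q)=(0,-2)$. We use the following standard facts~\cite{bw,lee,mtv,ras}.

After $H$ is inverted, $\BN(L)$ is free with a basis $\alpha_o$ indexed by the orientations $o$ of $L$. Reidemeister moves preserve this basis up to units. An orientable band move sends $\alpha_o$ to a unit multiple of the corresponding generator if $o$ extends over the band, and to zero otherwise.

If $L$ has orientation $o$, then $s(L)-1$ is the largest quantum degree of a class that becomes a nonzero multiple of $\alpha_o$. Call a homogeneous class \emph{local} if its $\alpha_o$-coefficient is nonzero. The complex of the mirror image $\overline L$ is dual to that of $L$, and the two bases are dual up to units. Therefore
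\begin{equation}\label{dual}
1-s(L)=\mbox{the largest quantum degree of a local class in }\BN(\overline L).
\end{equation}
If $\Sigma$ is an oriented cobordism from $L_0$ to $L_1$, each component of which meets $L_0$, then
\begin{equation}\label{cob}
s(L_0)\leq s(L_1)-\chi(\Sigma).
\end{equation}
Finally, $s(L\sqcup L')=s(L)+s(L')-1$, and $s=2g$ for positive braid knots.

For tangles we work in the homotopy category of bounded complexes of flat tangles and dotted cobordisms~\cite{bn}, allowing all grading shifts. The product $Y\cdot Z$ places $Y$ on top of $Z$, and $\one$ is the identity braid. Let $\T_j$ be the thick subcategory generated by flat tangles with at most $j$ through strands, with $\T_j=0$ for $j<0$. A product belongs to $\T_j$ whenever one of its factors does. Let $F=F_m$ be the complex of the \emph{left-handed} full twist on $m$ strands. It is invertible.

A \emph{site} in a link diagram is a box containing parallel vertical strands, into which a complex may be inserted. The \emph{weight} of an orientation at a site is the absolute value of the number of upward strands minus the number of downward strands. The homology of the resulting diagram is a cohomological functor of the inserted complex. So it vanishes on a thick subcategory as soon as it vanishes on generators. When everything outside one site is an actual tangle, this functor depends only on the isotopy class of that tangle in the complementary ball.

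We need two results of Ren~\cite[Theorems 1.1 and 2.1, Corollary 2.2]{ren}. Let $L$ be the positive torus link $T_{m,m}$, with an orientation of weight $j$. Then, over any field,
\begin{equation}\label{ren}
s(L)=(j-1)^2-(m-j).
\end{equation}
Moreover, in homological degree $0$ the Khovanov homology of $L$ is one-dimensional in quantum degree $s(L)-1$ and vanishes in lower quantum degrees. (Ren states this over $\zz$. His vanishing range in the next homological degree then gives it over $\kk$.)

\subsection*{The maps $\varphi_j$}
In what follows, an index $j$ at a site with $m$ strands always satisfies $0\leq j\leq m$ and $j\equiv m \pmod 2$.

\begin{lemma}\label{eigen}
There are homogeneous chain maps $\varphi_j:\one\to F$ with the following properties.
\begin{enumerate}
\item[(a)] Inserted at a site, $\varphi_j$ sends $\alpha_o$ to a unit multiple of $\alpha_o$ if $o$ has weight $j$ there, and to zero otherwise. If $F$ is graded using an orientation of weight $j$, then $\varphi_j$ has degree $(0,-j(j-1))$.
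\item[(b)] If $F$ is graded using any fixed orientation, then $h(\varphi_j)$ is even, and
$$h(\varphi_i)-h(\varphi_j)=\tfrac12(i^2-j^2),\qquad (q-h)(\varphi_i)-(q-h)(\varphi_j)=i-j.$$
\item[(c)] Both $\Cone(\varphi_j)\cdot\T_j$ and $\T_j\cdot\Cone(\varphi_j)$ are contained in $\T_{j-2}$.
\item[(d)] The maps $\varphi_j\cdot 1_F$ and $1_F\cdot\varphi_j$ from $F$ to $F^2$ are homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
Closing up identifies $\Hom(\one,F)$ with $\BN(\overline{T_{m,m}})$, a class of quantum degree $d$ corresponding to a map of degree $d-m$. The map is recovered from the class by $m$ band moves. So at any site a map $\varphi$ acts diagonally on the generators. Up to a unit, it multiplies $\alpha_o$ by the coefficient $c_o(\varphi)$ of the class at the orientation which $o$ induces on the site.

Choose an orientation $o_0$ of weight $j$. By (\ref{dual}) and (\ref{ren}) there is a map $\varphi_j$ of degree $(0,-j(j-1))$, in the grading given by $o_0$, with $c_{o_0}(\varphi_j)\neq 0$. Passing from the parallel orientation to one of weight $j$ turns $u=(m^2-j^2)/2$ negative crossings into positive ones, which raises degrees by $(u,3u)$. So in the parallel grading $\varphi_j$ has $h=-u$ and $q-h=j-m^2$. Since $u$ is even, this proves (b). It also shows that $c_o(\varphi_j)=0$ unless $o$ has weight $j$, because generators of different weights lie in different homological degrees.

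Now let $a$ be a flat tangle with $m$ upper endpoints which consists of cups and $j$ through strands. Orient $a$ so that its through strands are parallel, and let $o$ be the induced orientation of weight $j$. An isotopy gives $F_m\cdot a\simeq a\cdot F_j$. The complex $F_j$ has the identity braid as its only term in homological degree $0$, and its other terms have fewer than $j$ through strands. The inclusion $\iota:\one\to F_j$ of that term has degree $(0,-j(j-1))$. Endomorphisms of $a$ of degree zero are scalars, so $\varphi_j\cdot 1_a$ corresponds to $\lambda(a)\,1_a\cdot\iota$ for some $\lambda(a)\in\kk$. Close up the diagram using the reflection of $a$. The map $\iota$ includes the oriented resolution, so it sends $\alpha_o$ to $\alpha_o$. Therefore
$$\lambda(a)\neq 0\quad\Longleftrightarrow\quad c_o(\varphi_j)\neq 0 .$$

Every orientation of weight $j$ arises from some $a$, and $a$ can be chosen to have a cup at any given adjacent pair of opposite strands. Reversing that cup interchanges the pair, and we may also reverse all through strands at once. These operations connect all orientations of weight $j$. Hence all the corresponding $c_o(\varphi_j)$, and all $\lambda(a)$, are nonzero. This proves (a).

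As $\lambda(a)\neq0$, Gaussian elimination shows that $\Cone(\varphi_j)\cdot a\in\T_{j-2}$. Up to closed circles, a flat tangle with $j$ through strands is some $a$ times another flat tangle. This gives the first half of (c), and the same argument upside down gives the second.

By Ren's second result, the Khovanov homology of $\overline{T_{m,m}}$ is one-dimensional in the degree of $\varphi_j$ and vanishes above it in the same homological degree. So $\varphi_j$ spans its graded piece of $\Hom(\one,F)$. Since $F$ is invertible, multiplication by $1_F$ on either side is an isomorphism $\Hom(\one,F)\to\Hom(F,F^2)$. Thus $\varphi_j\cdot1_F\simeq c\,(1_F\cdot\varphi_j)$ for a scalar $c$. Composing with $\varphi_j$ gives $\varphi_j\cdot\varphi_j\simeq c\,(\varphi_j\cdot\varphi_j)$. This product is nonzero by (a), so $c=1$.
\end{proof}

We record three consequences. First, (a) and (\ref{dual}) recover the twist inequality of~\cite{mmsw,ren}:
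\begin{equation}\label{twistineq}
\mbox{a right-handed full twist at a site of weight $j$ raises $s$ by at most $j(j-1)$.}
\end{equation}
Second, (b) and (d) give
$$\varphi_i\cdot\varphi_j=(\varphi_i\cdot1_F)\circ\varphi_j\simeq(1_F\cdot\varphi_i)\circ\varphi_j=\varphi_j\cdot\varphi_i .$$
Third, the cone of a power $\varphi_j^a:\one\to F^a$ is an iterated extension of the complexes $\Cone(\varphi_j)\cdot F^b$, so it also satisfies (c). It follows that a product containing one factor $\Cone(\varphi_j^{a_j})$ for each index $j$, arranged in increasing or in decreasing order, is contractible.

\subsection*{The modules}
Consider a diagram with $k$ sites. The rest of the diagram may contain further fixed complexes. For a tuple $Y=(Y_1,\dots,Y_k)$ of complexes, let $M(Y_1,\dots,Y_k)$ be the homology obtained by inserting $Y_\nu$ at site $\nu$, and set
$$\HH(Y)=\bigoplus_{d_1,\dots,d_k\geq 0}M(F^{d_1}\cdot Y_1,\dots,F^{d_k}\cdot Y_k).$$
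We call $(d_1,\dots,d_k)$ the \emph{twist degree}, and we write $\HH(\one)$ when every $Y_\nu$ is the identity. Let a variable $x_{\nu,j}$ act by inserting $\varphi_j$ at the top of site $\nu$. These operators commute, so $\HH(Y)$ is a module over the polynomial ring $R=\kk[H][x_{\nu,j}]$, naturally in $Y$.

For $x=x_{\nu,j}$, let $Y/x^a$ be the tuple in which $Y_\nu$ is replaced by $\Cone(\varphi_j^a)\cdot Y_\nu$. By Lemma~\ref{eigen}(d), there is a long exact sequence of $R$-modules
\begin{equation}\label{les}
\cdots\longrightarrow\HH(Y)\stackrel{x^a}{\longrightarrow}\HH(Y)_{d_\nu\geq a}\longrightarrow\HH(Y/x^a)\longrightarrow\HH(Y)\longrightarrow\cdots .
\end{equation}
In particular, an element of $R$ that acts locally nilpotently on a localization of $\HH(Y)$ also does so on the same localization of $\HH(Y/x^a)$.

\begin{lemma}\label{fg}
The $R$-module $\HH(Y)$ is finitely generated.
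\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Let $x$ be a variable at site $1$, and suppose that $\HH(Y/x)$ is finitely generated. By (\ref{les}), so is its submodule $\HH(Y)_{d_1\geq1}/x\HH(Y)$. The part of $\HH(Y)$ with $d_1=0$ is finitely generated by induction. Hence $\HH(Y)/x\HH(Y)$ is finitely generated. Since $x$ raises $d_1$ and $d_1\geq 0$, so is $\HH(Y)$.

Taking cones successively on all variables at site $1$, in decreasing order of index, produces the zero module. Now remove the cones one at a time.
\end{proof}

For the next lemma, choose one variable $y_\nu$ at each site, and let $\M(Y)$ be the part of twist degree zero in $\HH(Y)[y_1^{-1},\dots,y_k^{-1}]$. By Lemma~\ref{fg} it is finitely generated over the ring generated by $H$ and the ratios $x_{\nu,j}/y_\nu$.

\begin{lemma}\label{nak}
Let $\ell$ be a linear function of $(h,q)$. Suppose that each of $H$ and the ratios either satisfies $\ell\geq 0$ or acts locally nilpotently on $\M(\one)$. Let $Y$ be obtained from $\one$ by successively taking cones on variables whose ratios satisfy $\ell>0$. If $\M(Y)=0$, then $\M(\one)=0$.
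\end{lemma}

\begin{proof}
Let $Y'$ be one of the intermediate tuples, and let $Y'/x$ be the next one. The module $\M(Y')$ is finitely generated, and all ring generators with $\ell<0$ act nilpotently on it. So $\ell$ is bounded below on $\M(Y')$. If $\M(Y'/x)=0$, then by (\ref{les}) the ratio of $x$ acts bijectively on $\M(Y')$. That ratio raises $\ell$, so $\M(Y')=0$. The lemma follows by descending induction.
\end{proof}

The last lemma of this section lets us pass to negative powers of $F$.

\begin{lemma}\label{lift}
Let $S$ be a set of sites, and let $y$ be a variable at a site outside $S$. At each $\nu\in S$, let $j_\nu$ be the largest or the smallest index. Suppose that $x_{\nu,j}$ acts locally nilpotently on $\HH(\one)[y^{-1}]$ whenever $\nu\in S$ and $j\neq j_\nu$.

Then for each homogeneous $z\in\HH(\one)$ there is a $b\geq0$ with the following property. If $y^bz$ has twist degree $d$, then it lies in the image of the map
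$$M(F^{d'_1},\dots,F^{d'_k})\longrightarrow M(F^{d_1},\dots,F^{d_k})$$
given by powers of the $\varphi_{j_\nu}$, for all integers $d'_\nu\leq d_\nu$ such that $d'_\nu=d_\nu$ outside $S$.
\end{lemma}

\begin{proof}
Let $x$ be one of the locally nilpotent variables. Some power $x^a$ kills $z$ in $\HH(\one)[y^{-1}]$, so by (\ref{les}) $z$ lifts to $\HH(\one/x^a)[y^{-1}]$. The remaining variables are still locally nilpotent there, and we can repeat the step with each of them. At each site $\nu\in S$, we start with the index farthest from $j_\nu$ and move towards $j_\nu$.

We end with a tuple $Y$, with maps $Y_\nu\to\one$, and with a lift of $z$ to $\HH(Y)[y^{-1}]$. Clearing denominators, we find $b$ and a class $\tilde z\in\HH(Y)$ that maps to $y^bz$.

For $\nu\in S$, our choice of order makes $\Cone(\varphi_{j_\nu})\cdot Y_\nu$ contractible. So $F\cdot Y_\nu\simeq Y_\nu$, and hence $F^c\cdot Y_\nu\simeq Y_\nu$ for all $c\in\zz$, up to shifts. It follows that $\varphi_{j_\nu}$ induces an equivalence $F^c\cdot Y_\nu\to F^{c+1}\cdot Y_\nu$ for all $c\in\zz$. Thus $\tilde z$ comes from $M(F^{d'_1}\cdot Y_1,\dots,F^{d'_k}\cdot Y_k)$. Applying the maps $Y_\nu\to\one$ gives the required class.
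\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

Take $m$ parallel copies of $K$ with the zero framing. Place site $1$ on these $m$ strands, away from $D$, and place site $2$ on the $wm$ strands passing through $D$. We draw both sites with their strands oriented upward. Let $L(c,N)$ be the link obtained by inserting $c$ right-handed full twists at site $1$ and $N$ at site $2$. Each twist along $D$ changes the framing by $w^2$, so
$$L(c,N)=(K_N)_{\Delta^{2(c+w^2N)}},$$
where $\Delta^2\in B_m$ is the right-handed full twist. We apply Section~\ref{twists} to the mirror image of this diagram, so that $M(F^c,F^N)=\BN(\overline{L(c,N)})$.

The plan is to show that an optimal local class, after a bounded number of further twists at site $2$, can be divided by every power of $\varphi_m$ at site $1$. Put $y=x_{2,wm}$. The key step is the following.

\begin{proposition}\label{key}
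For every $j<m$, the variable $x_{1,j}$ acts locally nilpotently on $\HH(\one)[y^{-1}]$.
\end{proposition}

\begin{proof}
We use induction on $j$. Form $\M$ by inverting $x_{1,j}$ and $y$. We must show that $\M(\one)=0$.

Some generators act locally nilpotently on $\M(\one)$. The ratios $x_{1,i}/x_{1,j}$ with $i<j$ do so by induction. Next, an orientation of weight $j$ at site $1$ has weight $wj<wm$ at site $2$. By Lemma~\ref{eigen}(a), the product $x_{1,j}\,y$ therefore kills every $\alpha_o$. So $H$ acts locally nilpotently as well.

To handle the other ratios, set
$$\ell=\big(m-\tfrac12\big)(q-h)-h .$$
For $j<i\leq m$ and for $l<wm$, Lemma~\ref{eigen}(b) gives
\begin{eqnarray*}
\ell(x_{1,i}/x_{1,j})&=&(i-j)\Big(m-\frac12-\frac{i+j}{2}\Big),\\
\ell(x_{2,l}/y)&=&(wm-l)\Big(\frac{wm+l}{2}-m+\frac12\Big).
\end{eqnarray*}
The first is positive because $i+j\leq 2m-2$. The second is positive because $w\geq 2$.

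By Lemma~\ref{nak}, it now suffices to show that $\M(Y_1,Y_2)=0$, where
$$Y_1=\prod_{j<i\leq m}\Cone(\varphi_i),\qquad Y_2=\prod_{l<wm}\Cone(\varphi_l),$$
with indices increasing from left to right. We show that $M(F^c\cdot Y_1,F^N\cdot Y_2)=0$ for all $c$ and $N$.

By Lemma~\ref{eigen}(c), $F^c\cdot Y_1$ lies in $\T_{j}\subset\T_{m-2}$. So we may assume that site $1$ contains a flat tangle with fewer than $m$ through strands. Such a tangle has a cup joining two adjacent upper endpoints. Pull this cup forward along the knot until it arrives at the bottom of site $2$. There it forms a flat tangle $a\in\T_{wm-2}$, and $Y_2\cdot a$ is contractible by Lemma~\ref{eigen}(c). So the homology vanishes.
\end{proof}

We return to the theorem. Define
$$f(c,N)=s(L(c,N))-c\,m(m-1)-N\,wm(wm-1).$$
By (\ref{twistineq}), $f$ is nonincreasing in each variable on all of $\zz^2$. By~\cite[Proposition 3.1]{ren}, it takes a constant value $f_\infty$ when both variables are large. Hence $f\geq f_\infty$ everywhere.

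Choose $c_0,N_1\geq 0$ with $f(c_0,N_1)=f_\infty$. By (\ref{dual}) there is a local class $z\in M(F^{c_0},F^{N_1})$ of quantum degree $1-s(L(c_0,N_1))$. Proposition~\ref{key} allows us to apply Lemma~\ref{lift} with $S=\{1\}$ and $j_1=m$. Let $b$ be the resulting exponent, and put $N_0=N_1+b$.

For each integer $c\leq c_0$ we obtain a homogeneous class $z_c\in M(F^c,F^{N_0})$ that $\varphi_m^{\,c_0-c}$ carries to $y^bz$. By Lemma~\ref{eigen}(a), the class $y^bz$ is local, and therefore so is $z_c$. Its quantum degree is
$$1-s(L(c_0,N_1))-b\,wm(wm-1)+(c_0-c)\,m(m-1).$$
By (\ref{dual}), this is at most $1-s(L(c,N_0))$. Equivalently, $f(c,N_0)\leq f_\infty$. Monotonicity now gives
\begin{equation}\label{const}
f(c,N)=f_\infty\qquad\mbox{for all }c\in\zz\mbox{ and all }N\geq N_0 .
\end{equation}

It remains to pass from powers of $\Delta^2$ to arbitrary braids. Multiplying a braid by a positive generator is a band move. So by (\ref{cob}), for any knot $J$,
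\begin{equation}\label{mono}
s(J_{\beta\sigma_i})-e(\beta\sigma_i)\leq s(J_\beta)-e(\beta).
\end{equation}
For any $\beta\in B_m$ and all large $k$, both $\Delta^{2k}\beta$ and $\beta^{-1}\Delta^{2k}$ are positive braids. So $s(J_\beta)-e(\beta)$ lies between its values at $\Delta^{2k}$ and at $\Delta^{-2k}$. For $J=K_N$ with $N\geq N_0$, these two values agree by (\ref{const}). Thus $s((K_N)_\beta)-e(\beta)$ does not depend on $\beta$. Comparing with $\beta=\sigma_1\cdots\sigma_{m-1}$ proves the theorem. \qed

\section{Proof of Corollary~\ref{positive}}\label{proofpos}

We first prove the formula for one torus knot, and then transport it along a cobordism.

Let $K$ be any positive braid knot. For large $n$ the cable $K_{m,n}$ is again a positive braid knot, so
$$s(K_{m,n})=2g(K_{m,n})=2m\,g(K)+(m-1)(n-1).$$
Any $\beta\in B_m$ can be turned into the braid of such a cable by multiplying by positive generators. So (\ref{mono}) gives
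\begin{equation}\label{lower}
s(K_\beta)\geq 2m\,g(K)+e(\beta)-(m-1),
\end{equation}
with equality for those cables.

The knots $T_{2,2N+1}$ form a family to which Theorem~\ref{main} applies, with $w=2$. Fix $N\geq N_0$ and put $T=T_{2,2N+1}$. Then $s(T_\beta)-e(\beta)$ is constant, so equality holds in (\ref{lower}) for $K=T$ and all $\beta$.

Now let $K$ be the closure of a positive word in which some generator occurs at least $2N+1$ times. Delete letters until that generator occurs exactly $2N+1$ times and every other generator occurs once. The closure of the new word is $T$. Each deletion is a band move, and together they form a connected cobordism of genus $g(K)-N$ from $K$ to $T$. Take $m$ parallel copies of it, and insert $\beta$ along an arc running from one end to the other. The result is a cobordism from $K_\beta$ to $T_\beta$ with Euler characteristic $-2m(g(K)-N)$. By (\ref{cob}),
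$$s(K_\beta)\leq s(T_\beta)+2m(g(K)-N)=2m\,g(K)+e(\beta)-(m-1).$$
Together with (\ref{lower}) and $s(K)=2g(K)$, this proves the first statement.

Every algebraic knot, and in particular every positive torus knot, is the closure of a positive braid containing a full twist~\cite{bwi}. If the braid has $p\geq 2$ strands, we may write it as a positive word beginning with $(\sigma_1\cdots\sigma_{p-1})^p$. Suppose no generator occurs more than $2N$ times in this word. Then $p\leq 2N$ and the word has length less than $4N^2$, which leaves only finitely many knots. For all the others, the formula for $s(K_{m,n})$ follows by taking $\beta=(\sigma_1\cdots\sigma_{m-1})^n$. These knots satisfy $\tau(K)=g(K)>0$, so Theorem~\ref{old}(2) shows that $s(K_{m,n})=2\tau(K_{m,n})$. \qed

\section{Further analysis}\label{further}

In Section~\ref{proofmain}, bounded twisting of the companion absorbed unbounded twisting of the pattern. For winding number zero the two roles can be exchanged, and this leads to Theorem~\ref{zero}.

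Fix $n$. Let $K^n(c)$ be the $(2n,2nc)$-cable link of $K$, with $n$ components oriented in each direction. Up to isotopy, it does not matter which $n$ are chosen. Call the pair $(K,c)$ \emph{good} if
$$s(K^n(c))\leq 1-2n .$$
This condition depends only on $c$ and the concordance class of $K$, and $(U,0)$ is good.

Let $P$ be a pattern, possibly with several components, that meets a meridian disk in $n$ points of each sign. As in Van Cott's proof of Theorem~\ref{old}(1), $2n$ band moves turn $P_t(J)\sqcup K^n(c)$ into $P_{t+c}(K\#J)$. Hence (\ref{cob}) gives
\begin{equation}\label{bands}
s(P_{t+c}(K\#J))\leq s(P_t(J))\qquad\mbox{whenever $(K,c)$ is good.}
\end{equation}
In particular, if $(K,c)$ and $(K',c')$ are good, then so is $(K\#K',c+c')$.

Consider the standard genus one surface, made from a disk and two interleaved, unknotted, untwisted bands. Let $W_N$ be its boundary after $N$ left-handed full twists are put into each band.

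\begin{proposition}\label{double}
There is a $C$ such that $(W_N,C)$ is good for all $N\geq 0$.
\end{proposition}

\begin{proof}
The knot $W_0$ is the unknot. We use the mirror image of the diagram of $W_0^n(0)$, with three sites. Site $0$ lies on the $2n$ parallel strands, along an arc of the disk outside all four feet of the bands. Sites $1$ and $2$ lie across the two bands, and each contains $4n$ strands. All three sites have weight zero, so $\varphi_0$ has degree $(0,0)$ at each of them, and
$$M(F^c,F^{-N},F^{-N})=\BN\big(\overline{W_N^n(c)}\big).$$
Put $y=x_{0,0}$. Sites $1$ and $2$ each cut $W_0$ into two arcs, and each of these arcs has both ends on the same side of the site. We draw each of the two sites so that the arc not containing site $0$ is attached at the bottom.

\medskip
\emph{Step 1: $x_{1,0}$ and $x_{2,0}$ act bijectively on $\HH(\one)[y^{-1}]$.} We treat $x_{2,0}$, the other case being the same. Fill site $1$ with $F^{N_1}$ and site $2$ with $F^{N_2}\cdot\Cone(\varphi_0)$, and regard site $0$ as the only site. By (\ref{les}), we must show that the resulting module $\M(\one)$, with $y$ inverted, is zero.

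Apply Lemma~\ref{nak} with $\ell=h$, which is positive on $x_{0,j}/y$ for all $j>0$. The product $\Cone(\varphi_2)\cdots\Cone(\varphi_{2n})$ lies in $\T_0$. So it is enough to show that the homology vanishes when site $0$ contains a flat tangle without through strands. Such a tangle cuts the cable open. Its two halves can be pulled along the knot, in opposite directions, until both arrive at the top of site $2$. There they form an element of $\T_0$, whose product with $F^{N_2}\cdot\Cone(\varphi_0)$ is contractible by Lemma~\ref{eigen}(c).

\medskip
\emph{Step 2: for $j>0$, the variables $x_{1,j}$ and $x_{2,j}$ act locally nilpotently on $\HH(\one)[y^{-1}]$.} We treat $x_{1,j}$. By Step 1, it suffices to consider a class in $M(F^c,F^{N_1},\one)$, so that the second band is untwisted.

The arc attached at the bottom of site $1$ runs along part of the first band, once around the second band, and back along the first. It can be shrunk across the disk formed by that part of the first band and the region enclosed by the second band. This is the usual isotopy that unknots $W_0$, and it avoids the rest of the link. Afterwards, a tangle $Z$ with no lower endpoints sits directly below site $1$. Its complex lies in $\T_0$, so $\varphi_0$ gives equivalences $F^a\cdot Z\simeq Z$ of degree zero for all $a\geq 0$. Under these, $\varphi_j^a$ becomes an endomorphism of the bounded complex $Z$ of homological degree $aj^2/2$. It is zero for large $a$.

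\medskip
Now $W_0^n(0)$ is an unlink, so $M(\one,\one,\one)$ contains a local class $z$ of quantum degree $2n$. Apply Lemma~\ref{lift} with $S=\{1,2\}$ and $j_1=j_2=0$, and let $C$ be the resulting exponent. For every $N\geq 0$, the local class $y^Cz$ is the image of a class in $M(F^C,F^{-N},F^{-N})$. That class is local and has quantum degree $2n$. By (\ref{dual}), the pair $(W_N,C)$ is good.
\end{proof}

The knots $W_N$ turn out to be the worst case among all knots of 4-genus one.

\begin{proposition}\label{genus}
If $g_4(K)\leq g$, then $(K,Cg)$ is good.
\end{proposition}

\begin{proof}
Put a genus $g$ cobordism from $U$ to $K$ in normal form~\cite{kss}. This shows that $K$ is concordant to a knot $K'$ which is obtained from a slice knot $K_0$ by $2g$ disjoint oriented bands. Band slides do not change $K'$. So, by the classification of surfaces, we may assume that the feet of the bands form $g$ consecutive interleaved pairs on a short arc of $K_0$.

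Compare these bands with standard ones that have the same feet, lie in a small ball, and carry $N$ left-handed twists each. The standard bands produce the knot $K_0\# W_N\#\cdots\#W_N$, with $g$ copies of $W_N$. Paired with $Cg$, this knot is good by Proposition~\ref{double} and (\ref{bands}). The two systems of bands are related by isotopy, by full twists in the bands, and by finitely many crossing changes of a band with $K_0$ or with a band. The crossing changes can be chosen independently of $N$.

Pass to the cable links, where each band becomes a bundle of $4n$ strands of weight zero. We perform each crossing change by moving this bundle past one other strand at a time. The bundle and the strand can be placed side by side in two ways, and in one of them they cross in the left-handed sense. A right-handed full twist on these $4n+1$ strands then changes the crossing and adds one right-handed twist to the bundle. This twist takes place at a site of weight one, so by (\ref{twistineq}) it does not increase $s$.

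After all the crossing changes, the bands have the correct cores. If $N$ was chosen large enough, they acquire the correct framings after further right-handed twists. Those take place at sites of weight zero, so they do not increase $s$ either. The two edges of a band are oppositely oriented, so none of the moves alters the framing of the cable. We have therefore arrived at $(K')^n(Cg)$ without increasing $s$. So $(K',Cg)$ is good, and hence so is $(K,Cg)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zero}]
After an isotopy, $P$ meets a meridian disk in exactly $n$ points of each sign. If $K$ and $J$ are joined by a cobordism of genus $g$, then $g_4(K\#-J)\leq g$. So $(K\#-J,Cg)$ is good by Proposition~\ref{genus}. Since $K$ is concordant to $(K\#-J)\#J$, inequality (\ref{bands}) gives
$$s(P_{t+Cg}(K))\leq s(P_t(J)).$$
Applying this to the pairs $(K,U)$ and $(U,K)$, with $g=g_4(K)$, gives the two remaining inequalities.
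\end{proof}

\begin{thebibliography}{99}

\bibitem{bn} {\bf D.~Bar-Natan}, {\sl Khovanov's homology for tangles and cobordisms}, Geom. Topol. {\bf 9} (2005), 1443--1499.

\bibitem{bw} {\bf A.~Beliakova}, {\bf S.~Wehrli}, {\sl Categorification of the colored Jones polynomial and Rasmussen invariant of links}, Canad. J. Math. {\bf 60} (2008), 1240--1266.

\bibitem{bwi} {\bf J.~Birman}, {\bf R.~F.~Williams}, {\sl Knotted periodic orbits in dynamical systems I: Lorenz's equations}, Topology {\bf 22} (1983), 47--82.

\bibitem{eld} {\bf A.~Eldridge}, {\sl The Ozsv\'ath--Szab\'o tau-invariant of braided satellites}, arXiv:2606.10351.

\bibitem{eh} {\bf B.~Elias}, {\bf M.~Hogancamp}, {\sl Categorical diagonalization of full twists}, arXiv:1801.00191.

\bibitem{gnr} {\bf E.~Gorsky}, {\bf A.~Negu\c{t}}, {\bf J.~Rasmussen}, {\sl Flag Hilbert schemes, colored projectors and Khovanov--Rozansky homology}, Adv. Math. {\bf 378} (2021), 107542.

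\bibitem{hed} {\bf M.~Hedden}, {\sl On knot Floer homology and cabling II}, Int. Math. Res. Not. (2009), 2248--2274.

\bibitem{ho} {\bf M.~Hedden}, {\bf P.~Ording}, {\sl The Ozsv\'ath--Szab\'o and Rasmussen concordance invariants are not equal}, Amer. J. Math. {\bf 130} (2008), 441--453.

\bibitem{hog} {\bf M.~Hogancamp}, {\sl A polynomial action on colored $\mathfrak{sl}_2$ link homology}, Quantum Topol. {\bf 10} (2019), 1--75.

\bibitem{hom} {\bf J.~Hom}, {\sl Bordered Heegaard Floer homology and the tau-invariant of cable knots}, J. Topol. {\bf 7} (2014), 287--326.

\bibitem{kss} {\bf A.~Kawauchi}, {\bf T.~Shibuya}, {\bf S.~Suzuki}, {\sl Descriptions on surfaces in four-space I. Normal forms}, Math. Sem. Notes Kobe Univ. {\bf 10} (1982), 75--125.

\bibitem{kh} {\bf M.~Khovanov}, {\sl Link homology and Frobenius extensions}, Fund. Math. {\bf 190} (2006), 179--190.

\bibitem{lee} {\bf E.~S.~Lee}, {\sl An endomorphism of the Khovanov invariant}, Adv. Math. {\bf 197} (2005), 554--586.

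\bibitem{lz} {\bf L.~Lewark}, {\bf C.~Zibrowius}, {\sl Rasmussen invariants of Whitehead doubles and other satellites}, arXiv:2208.13612.

\bibitem{ln} {\bf C.~Livingston}, {\bf S.~Naik}, {\sl Ozsv\'ath--Szab\'o and Rasmussen invariants of doubled knots}, Algebr. Geom. Topol. {\bf 6} (2006), 651--657.

\bibitem{mtv} {\bf M.~Mackaay}, {\bf P.~Turner}, {\bf P.~Vaz}, {\sl A remark on Rasmussen's invariant of knots}, J. Knot Theory Ramifications {\bf 16} (2007), 333--344.

\bibitem{mmsw} {\bf C.~Manolescu}, {\bf M.~Marengon}, {\bf S.~Sarkar}, {\bf M.~Willis}, {\sl A generalization of Rasmussen's invariant, with applications to surfaces in some four-manifolds}, Duke Math. J. {\bf 172} (2023), 231--311.

\bibitem{ras} {\bf J.~Rasmussen}, {\sl Khovanov homology and the slice genus}, Invent. Math. {\bf 182} (2010), 419--447.

\bibitem{ren} {\bf Q.~Ren}, {\sl Lee filtration structure of torus links}, arXiv:2305.16089.

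\bibitem{vc} {\bf C.~A.~Van Cott}, {\sl Ozsv\'ath--Szab\'o and Rasmussen invariants of cable knots}, Algebr. Geom. Topol. {\bf 10} (2010), 825--836.

\end{thebibliography}
\end{document}
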